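# Local symmetry along long paths in complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holme's symmetry coefficient measures how much the paths leaving a vertex resemble one another. It has been evaluated by listing very short paths and calibrated by simulation. We derive its null law for long paths. For degrees with a bounded moment of order above two, the coefficient equals an explicit constant plus a local term of order $1/l$, where $l$ is the path length. This holds for polynomially large $l$, and the range $l\ll\sqrt N$ that we obtain for bounded degrees cannot be enlarged in general. The local term is computed for all $N$ vertices in nearly linear time. For degree exponents between two and three, the coefficient instead forgets the surroundings of the vertex. We give a modified coefficient, free of this defect, whose null mean and variance have closed forms.

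## I. Introduction

A structural quantity is informative only when we know what value it takes in a random network. For symmetry this is a real difficulty. A few misplaced edges destroy an automorphism, so one turns to continuous measures, and their reference values are usually found by simulation.

In Refs. [1,2] Holme proposed to compare the traits met along the self-avoiding paths of length $l$ from a vertex. His algorithm lists these paths, at a cost exponential in $l$. Ref. [1] uses $l=2$ and obtains the neutral value from 1000 rewired networks. The analytical substitute in Ref. [2] is an approximation, which Holme found to be biased. Later authors introduced other measures, based on concentric walks [3] or approximate automorphisms [4], but we know of no limit law for Holme's coefficient. The mean number of self-avoiding paths in uncorrelated networks was calculated by Herrero [5], and Yadin [6] compared such paths with non-backtracking walks on regular graphs. On general graphs, recent algorithms approximate the number of paths in time $2^l\,\mathrm{poly}(N)$ [7].

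In this paper we determine the null law of the coefficient for paths far longer than the typical distance in the network. At such lengths the surroundings of a vertex are no longer a tree. The main step is a cancellation in the count of intersecting pairs of paths, which controls all $l$ positions together. We then show that the behavior changes when the degree variance diverges, and we repair the measure for that case.

## II. Definition of the measures

Consider a simple graph with $N$ vertices, $M$ edges and degrees $k_v$, and write $\langle k^r\rangle=N^{-1}\sum_vk_v^r$. Each vertex has a trait $X(v)$ from a countable set. The similarity $F$ of two traits lies in $[0,1]$, has $F(x,x)=1$, and is positive semidefinite. Both similarity functions used in Ref. [1] are of this kind. Thus $F(X(u),X(v))=\phi_u\cdot\phi_v$ for unit vectors $\phi_v$ in a Hilbert space.

Let $p$ be the number of self-avoiding paths of length $l$ from a vertex $i$. For an initial piece $u$ of length $|u|=j$, let $b(u)$ be the fraction of the paths that begin with $u$, and let $\phi_u$ be the vector of its last vertex. Put

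$$\mu_j=\sum_{|u|=j}b(u)\phi_u,\qquad c_j=\sum_{|u|=j}b(u)^2. \tag{1}$$

Holme's coefficient averages $F$ over all pairs of paths and all positions at which the two have already parted:

$$s'_l(i)=\frac{\sum_{j=1}^l(|\mu_j|^2-c_j)}{\sum_{j=1}^l(1-c_j)}. \tag{2}$$

We set $s'_l=0$ if $p<2$. (We normalize by $l$ positions, so that a perfect center scores one. The factor $l-1$ printed in Ref. [1] would only add the constant $\nu$ below to the limit of $l[s'_l-\nu]$.)

The null model is the uniform simple graph with the given degrees, each vertex keeping its trait. Randomly redistributed traits are covered by conditioning on the assignment. As $N\to\infty$, we assume that the empirical law of $(k_v,X(v))$ converges to that of a pair $(K,X)$, that $\langle k\rangle\to\mathbb EK\in(0,\infty)$, and that $i$ has a fixed degree $d\ge1$. With $w_v=k_v(k_v-1)$, define

$$\kappa=\frac{\sum w_v}{2M},\quad \bar\phi=\frac{\sum w_v\phi_v}{\sum w_v},\quad \tilde\phi=\frac{\sum k_v\phi_v}{2M},\quad \nu=|\bar\phi|^2,\quad \nu_0=|\tilde\phi|^2. \tag{3}$$

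Then Eq. (2) becomes

$$s'_l-\nu=\frac{\sum_ja_j}{l-\sum_jc_j},\qquad a_j=|\mu_j|^2-\nu-(1-\nu)c_j, \tag{4}$$

and $|a_j|\le2|\mu_j-\bar\phi|+c_j$.

We introduce two further measures, both based on non-backtracking walks. For the first, compute $b$, $\mu_j$, $c_j$ and $a_j$ from the non-backtracking walks of length $m$ instead of the paths, and put

$$\Xi_m(i)=\sum_{j=1}^{m-1}a_j, \tag{5}$$

or zero if there is no such walk. For the second, let $\beta(u)$ be the probability that a non-backtracking random walk from $i$, killed at dead ends, begins with $u$. Put

$$\Theta_m(i)=\sum_{j=1}^m\ \sum_{\substack{|u|=|u'|=j\\u\ne u'}}\beta(u)\beta(u')\,(\phi_u-\tilde\phi)\cdot(\phi_{u'}-\tilde\phi). \tag{6}$$

Weighting by walk probabilities is an idea also used in Refs. [3,8].

**Proposition 1.** *On any network with $\chi$ trait values, $\Xi_m$ and $\Theta_m$ can be computed at all vertices in $O(m^2\chi M+m\chi^2N)$ arithmetic operations.*

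*Proof.* For a function $x$ on directed edges, let $(Bx)(u\to v)=\sum_{z\sim v}x(v\to z)-x(v\to u)$. One application costs $O(M)$. Let $z_t=B^t\mathbf 1$, and give each edge the vector $\phi$ of its head. Sum $z_{m-1}$, $B^{j-1}(z_{m-j}\phi)$ and $B^{j-1}(z_{m-j}^2)$ over the edges leaving $i$. The results are the number $P$ of walks, $P\mu_j$ and $P^2c_j$. Vectors are stored as histograms over traits, and each norm costs $O(\chi^2)$.

For $\Theta_m$, the $j$th term is $|\sum\beta(u)(\phi_u-\tilde\phi)|^2-\sum\beta(u)^2|\phi_u-\tilde\phi|^2$. These two sums follow from the same recursion with factors $(k_v-1)^{-1}$ and $(k_v-1)^{-2}$ inserted. ∎

Non-backtracking walks of length two are paths, so the recursion also gives $s'_2$ exactly on every network.

Let $\mathcal T_N$ be the branching tree whose root has $d$ children, and in which every other individual independently copies a vertex $v$ with probability $k_v/2M$ and has $k_v-1$ children. Let $\mathcal T$ be its limit and $Z_j$ the size of generation $j$. On $\mathcal T$, the quantities in Eq. (3) denote their limits. The next fact is standard [9]; we include a proof in the form we need.

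**Lemma 1.** *The neighborhood of $i$ to any fixed depth, with its degrees and traits, converges in law to that of the root of $\mathcal T$.*

*Proof.* Uniform integrability shows that the largest degree $\Delta$, and the sum of the $\Delta$ largest degrees, are $o(N)$. Suppose that boundedly many edges have been revealed, and that $u$ has $r$ unrevealed edges.

Take a graph with an unrevealed edge $uv$. There are $2M-o(N)$ unrevealed oriented edges $xy$ for which replacing $uv,xy$ by $ux,vy$ gives a simple graph. Each resulting graph arises in at most $rk_v$ ways. Hence a uniformly chosen unrevealed edge at $u$ leads to $v$ with probability at most $(1+o(1))k_v/2M$, uniformly in $v$.

These bounds sum to $1+o(1)$, so the endpoint is within $o(1)$ in total variation of the law $k_v/2M$. In particular it is a new vertex with probability $1-o(1)$. Repeating the step proves the lemma. ∎

## III. Applications to networks with finite degree variance

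For an individual $u$ of a tree, let $W_m(u)$ be its number of descendants in generation $m$, divided by $\kappa^{m-|u|}$. On $\mathcal T$, let $W(u)=\lim_mW_m(u)$ and $b(u)=W(u)/\sum_{|u'|=|u|}W(u')$. This is the limit uniform measure of Ref. [10]. Define, without any cut-off,

$$\Xi=\sum_{j\ge1}\ \sum_{\substack{|u|=|u'|=j\\u\ne u'}}b(u)b(u')\,(\phi_u\cdot\phi_{u'}-\nu). \tag{7}$$

**Theorem 1.** *Suppose that $\langle k^{2+\delta}\rangle$ is bounded for some $\delta\in(0,1]$, that $\lim\kappa>1$, and that*

$$l\to\infty,\qquad l^2\langle k^4\rangle/N\to0. \tag{8}$$

*Then $\mathbb P(p\ge2)$ tends to the survival probability of $\mathcal T$. Conditionally on $p\ge2$, for any $m\to\infty$ with $\kappa^{2m}=o(N)$,*

$$l\,[s'_l(i)-\nu]-\Xi_m(i)-(\nu_0-\nu)\to0\quad\text{in probability}, \tag{9}$$

*and $\Xi_m(i)$ converges in law to $\Xi$ on $\mathcal T$ conditioned to survive.*

Condition (8) always admits $l\ll N^{\delta/(2+\delta)}$, and it admits $l\ll\sqrt N$ when the fourth moment is bounded. For a power law with exponent $3<\gamma<5$ and largest degree of order $N^{1/(\gamma-1)}$, it reads $l\ll N^{(\gamma-3)/(\gamma-1)}$. Taking $m$ of order $\log\log N$ makes Proposition 1 nearly linear when $\chi$ is at most polylogarithmic.

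We first study the tree, then count the paths that leave it, and finally join the two parts. The constants $C$ do not depend on $N$, $l$ or $m$.

**Lemma 2.** *On $\mathcal T_N$, put $U_m=Z_m/\kappa^m$ and compute $\mu_j,c_j,a_j$ from generation $m$. There is $\rho<1$ such that*

$$\mathbb E\big[U_m(|\mu_j-\bar\phi|+\sqrt{c_j})\big]\le C\rho^j\qquad(j<m), \tag{10}$$

*and the same holds for $j=m$ with $\tilde\phi$ in place of $\bar\phi$. As $N\to\infty$ and $m'\ge m\to\infty$:*

1. *$\limsup\mathbb P(0<U_m<\epsilon)\to0$ as $\epsilon\to0$, and $\mathbb P(Z_m>0,Z_{m'}=0)\to0$.*
2. *On $\{Z_{m'}>0\}$, $\sum_jc_j$ is bounded in probability, while $a_m-(\nu_0-\nu)$ and $\Xi_{m'}-\Xi_m$ tend to zero in probability.*

*On $\mathcal T$ conditioned to survive, the series (7) converges and $\Xi_m\to\Xi$ in probability.*

*Proof.* Put $q=1+\delta$. The offspring number has a bounded $q$th moment. For independent centered vectors, symmetrization gives $\mathbb E|\sum A_u|^q\le4\sum\mathbb E|A_u|^q$. Applied to the increments of the martingale $W_m(u)$, this gives

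$$\|W_{m'}(u)-W_m(u)\|_q\le C\rho^{m-|u|}, \tag{11}$$

where $\rho=\kappa_0^{-\delta/q}$ for a constant $1<\kappa_0<\lim\kappa$. Next,

$$U_m(\mu_j-\bar\phi)=\kappa^{-j}\sum_{|u|=j}W_m(u)(\phi_u-\bar\phi),\qquad U_m\sqrt{c_j}\le\kappa^{-j}\Big(\sum_{|u|=j}W_m(u)^q\Big)^{1/q}.$$

Given the earlier generations, the terms of the first sum are independent. For $j<m$ they are centered, because $W_m(u)$ has mean $(k_u-1)/\kappa$ given the degree and trait of $u$. For $j=m$ they are centered with $\tilde\phi$. Since $\mathbb EZ_j\le C\kappa^j$, Eq. (10) follows.

By Eq. (11), for $m\ge m_0$,

$$\mathbb P(0<U_m<\epsilon)\le\mathbb P(0<U_{m_0}<2\epsilon)+C\rho^{m_0}/\epsilon.$$

Let $N\to\infty$, then $m_0\to\infty$, then $\epsilon\to0$. By the Kesten–Stigum theorem [11], $\lim U_m>0$ almost surely when $\mathcal T$ survives. This proves the first half of item 1, and Eq. (11) then gives the second.

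On $\{U_m,U_{m'}\ge\epsilon\}$, Eq. (10) bounds the mean contribution of the levels $j>J$ to $\sum c_j$, $\Xi_m$ and $\Xi_{m'}$ by $C\rho^J/\epsilon$. It also gives the limit of $a_m$. At a level $j\le J$, the weights $b$ computed from generations $m$ and $m'$ differ in $\ell^1$ by at most $C\rho^{m-j}/\epsilon$ in mean, by Eq. (11). This proves item 2. The same estimates on $\mathcal T$, with $m'=\infty$, prove the last assertion. ∎

We now work in the configuration model, where half-edges are paired uniformly and paths are distinguished by their half-edges. Since $\langle k^2\rangle$ is bounded, this graph is simple with probability bounded away from zero [12]. Events of vanishing probability therefore remain so in the null model.

Choose an integer $R$ with $\kappa^{2R}\asymp\sqrt{N\langle k^4\rangle}/l$. Condition (8) and Hölder's inequality give

$$R\to\infty,\qquad l^2\kappa^{2R}=o(N),\qquad \langle k^3\rangle\le C\langle k^4\rangle^{(1-\delta)/(2-\delta)}\le C\kappa^{(1-\delta/2)R}. \tag{12}$$

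Explore from $i$ until generation $R-1$ has been found. Let $h$ be the number of individuals in generations $0,\dots,R$ of $\mathcal T_N$, so that $\mathbb Eh\le C\kappa^R$. The exploration can be coupled with $\mathcal T_N$ until a sampled half-edge belongs to a known vertex. On $\{h\le h_0\}$ this has probability $O(h_0^2/N)$. The coupling thus succeeds with probability $1-o(1)$, and the same holds to depth $m$. If $l<R$, the tree contains all the paths and Eq. (9) follows from Lemma 2. So assume $l\ge R$.

Call the $\sigma=Z_R$ unpaired half-edges of the explored tree *sources*, and call the unexplored vertices *outer*. If $\sigma=0$ then $p=0$. Otherwise, by Lemma 2, we may condition on an exploration with

$$\epsilon\kappa^R\le\sigma\le h\le\kappa^R/\epsilon,$$

where $\epsilon$ is a small constant. The remaining $H$ half-edges are paired uniformly. Let primes denote sums over outer vertices, put $\kappa'=\sum'w_v/H$, and define $\bar\phi',\tilde\phi'$ from the outer vertices. These three quantities differ from the unprimed ones by $O(h^2/N)=o(l^{-2})$.

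After leaving the tree through a source, a path has $n=l-R+1$ more vertices $v_1,\dots,v_n$. Call it *regular* if they are all outer. Let $Y_e$ count the regular paths through the source $e$, and put

$$Y=\sum_eY_e,\qquad y=\kappa'^{\,n-1}\sum{}'k_v/H,\qquad \eta=\langle k^4\rangle/N.$$

Let $Q_t$ count the ordered pairs of regular paths that agree up to $v_t$. Let $f_t(v)=\phi_v-\bar\phi'$ for $t<n$, and $f_n(v)=\phi_v-\tilde\phi'$.

**Lemma 3.** *If $n^2\eta$ is bounded and $e\ne e'$, then*

$$\mathbb EY_e=(1+O(n^2\eta))y,\qquad \mathbb EY_eY_{e'}\le(1+O(n^2\eta))y^2,\qquad \mathbb EY_e^2\le C\langle k^3\rangle y^2, \tag{13}$$

$$\mathbb EQ_t\le C\sigma\langle k^3\rangle\kappa'^{-t}y^2, \tag{14}$$

$$\mathbb E\Big|\sum_{\rm regular}f_t(v_t)\Big|^2\le Cy^2\big[\sigma^2\eta+\sigma\langle k^3\rangle(\eta+\kappa'^{-t})\big]. \tag{15}$$

*Proof.* Any $E\le2n$ specified disjoint pairs of half-edges are present with probability $H^{-E}e^{O(n^2/N)}$, and this probability depends only on $E$. A sequence of distinct outer vertices can be given half-edges in $w_{v_1}\cdots w_{v_{n-1}}k_{v_n}$ ways. Two vertices drawn independently with these weights coincide with probability $O(\eta)$. This gives $\mathbb EY_e$.

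*Shapes.* The *shape* of a pair of paths records which of their vertices and edges coincide. Their intersection splits into segments, each a common subpath that may be a single vertex. If the sources agree, one segment is *initial* and has at least one edge. We call the others *ordinary*.

The expected number of pairs of a given shape is a sum over injective labelings by outer vertices. A label $v$ at a place of degree $g$ contributes $k_v(k_v-1)\cdots(k_v-g+1)$. Call the outer ends of segments *junctions*. A junction has degree at most three, or at most four if its segment is a single vertex. All other places have degree two, or one at the end of a path.

We bound the sum by dropping injectivity, and call this bound the weight of the shape. Compared with two disjoint paths, and up to one overall constant for the last vertices, the segments contribute the following factors:

| Segment | Factor |
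|---|---|
| ordinary, one vertex | $N\langle k^4\rangle/(\sum'w_v)^2\le C\eta$ |
| ordinary, $g\ge1$ edges | $\kappa'^{-g}(N\langle k^3\rangle)^2/(\sum'w_v)^3\le C\eta\kappa'^{-g}$ |
| initial, $g$ edges | $\kappa'^{-g}N\langle k^3\rangle/\sum'w_v\le C\langle k^3\rangle\kappa'^{-g}$ |

The second line uses $\langle k^3\rangle^2\le\langle k^2\rangle\langle k^4\rangle$.

An ordinary segment is specified by its length, its direction and its position in each path. Shapes with $r$ ordinary segments therefore contribute a factor at most $(Cn^2\eta)^r/r!$. Summing over $r$ and over the initial segment proves Eqs. (13) and (14).

We need two refinements of this count. The ordinary segments covering a prescribed position of one path have total factor at most $Cn\eta$. Those covering a prescribed position of each path have total factor at most $C\eta$. Both follow from the convergence of $\sum_g(g+1)^2\kappa'^{-g}$.

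*Cancellation.* Expand the square in Eq. (15), marking position $t$ on both paths. Put $\lambda_v=w_v$ if $t<n$ and $\lambda_v=k_v$ if $t=n$, so that $\sum'\lambda_vf_t(v)=0$.

Suppose that neither marked place is shared. Fix the set $L$ of all other labels, and let $S=\sum_{v\in L}k_v^2$. The sum over the two marked labels is

$$\sum_{\substack{v\ne v'\\v,v'\notin L}}\lambda_v\lambda_{v'}f_t(v)\cdot f_t(v')=\Big|\sum_{v\in L}\lambda_vf_t(v)\Big|^2-\sum_{v\notin L}\lambda_v^2|f_t(v)|^2 .$$

Its modulus is at most $4S^2+4N^2\eta$. We now drop injectivity for the other labels and average with their weights.

Every vertex has $k_v^2\le N\sqrt\eta$, and we use this bound at the at most $2r+1$ junctions. At each other place, $k^2$ has mean at most $CN\eta$ and $k^4$ has mean at most $CN^2\eta^{3/2}$. The average of $S^2$ is thus at most

$$CN^2\big[(r+1)^2\eta+n^2\eta^2+n\eta^{3/2}\big]\le C(r+1)^2N^2\eta .$$

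Since $\sum'\lambda_v\asymp N$, the shape contributes at most $C(r+1)^2\eta$ times its weight.

If exactly one marked place is unshared, the sum over its label has norm at most $2S$, which gains a factor $C(r+1)\sqrt\eta$. The other marked place lies in an ordinary segment, which costs $Cn\eta$. The product is at most $C(r+1)\eta$.

If both marked places are shared, there are three possibilities. They lie in two ordinary segments, with factor $(Cn\eta)^2\le C\eta$. They lie in one ordinary segment, with factor $C\eta$. Or they lie in an initial segment with at least $t$ edges, with factor $C\langle k^3\rangle\kappa'^{-t}$.

Powers of $r+1$ do not affect the convergence of the sum over $r$. There are at most $\sigma^2$ pairs of distinct sources. There are $\sigma$ pairs of equal sources, whose initial segment carries the factor $\langle k^3\rangle$. This proves Eq. (15). ∎

*Proof of Theorem 1.* We have $n^2\eta\to0$ and $\langle k^3\rangle/\sigma\to0$. Equation (13) and Chebyshev's inequality give $Y/(\sigma y)\to1$ in probability.

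*Irregular paths.* Each return to the explored tree is determined by the source where it enters, and by the source or vertex where it ends. There are at most $h^2$ choices. Every return and every outer vertex is entered by a new edge. A sequence of $r$ returns can be placed among the outer vertices in at most $n^r/r!$ ways. The expected number of irregular paths is therefore at most

$$C\sigma y\sum_{r\ge1}\frac{(nh^2/H)^r}{r!}=O(\sigma y\,lh^2/N). \tag{16}$$

By Eq. (12) they form a fraction $o(1/l)$ of all paths, in probability. Discarding them changes $\sum a_j$ and $\sum c_j$ by $o(1)$.

*Levels $j\ge R$.* Take square roots in Eq. (15) and sum over $t$. Together with Eq. (14), this gives

$$\sum_{j=R}^{l-1}|\mu_j-\bar\phi'|+|\mu_l-\tilde\phi'|+\sum_{j=R}^lc_j=O\big(n\sqrt\eta+\sqrt{\langle k^3\rangle/\sigma}\big)=o(1)$$

in probability. Hence $\sum_{j=R}^la_j-(\nu_0-\nu)\to0$.

*Levels $j<R$.* The $Y_e$ are exchangeable and nonnegative. For vectors $g_e$ with $\sum g_e=0$ and $|g_e|\le2$,

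$$\mathbb E\Big|\sum_eg_eY_e\Big|^2=(\mathbb EY_e^2-\mathbb EY_eY_{e'})\sum_e|g_e|^2\le C\sigma\langle k^3\rangle y^2. \tag{17}$$

First let $g_e$ be the vector $\phi$ of the level-$j$ ancestor of $e$, minus its average over sources. Then let $g_e$ be the indicator vector of that ancestor, minus its average. These choices show that $\mu_j$ and $\sqrt{c_j}$ differ from their values for the uniform measure on sources by $O(\sqrt{\langle k^3\rangle/\sigma})$. The errors sum to $O(R\kappa^{-\delta R/4})=o(1)$ in probability. Hence $\sum_{j<R}a_j-\Xi_R(i)\to0$, and $\sum_jc_j$ is bounded in probability.

By Eq. (4), we have proved Eq. (9) with $R$ in place of $m$. Lemma 2 and the coupling allow us to replace $R$ by $m$.

They also show that, for a large fixed $m_0$, the event $\{p\ge2\}$ is close in probability to the event that a non-backtracking walk of length $m_0$ exists. On that event $\Xi_m(i)$ is close in probability to $\Xi_{m_0}(i)$. These statements pass to the simple graph. Apply Lemma 1 there, and let $m_0\to\infty$. ∎

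The range of path lengths cannot be enlarged in general.

**Proposition 2.** *Suppose that the degrees are bounded, that $\lim\kappa>1$, and that*

$$D=\mathbb E\big[K^2(K-1)^2(\nu-\phi(X)\cdot\bar\phi)\big]>0 .$$

*If $l/\sqrt N\to\lambda\in(0,\infty)$, then Eq. (9) fails.*

For example, let the traits be the degrees, let $F$ test equality, and let the degrees be three and four. Then $D>0$ if degree four has a positive share, less than half, of $\sum w_v$.

*Proof.* Put $U=p/\kappa^l$ and $A_J=U\sum_{J<j<l}(\mu_j-\bar\phi)\cdot\bar\phi$. Apply Lemma 3 with $R=1$, when every path is regular. It shows that $U$ and $A_J$ are bounded in $L^2$, that $\|U\sqrt{c_j}\|_2\le C\kappa^{-j/2}$, and that $U|\mu_l-\tilde\phi|\to0$ in $L^2$. These bounds survive conditioning on simplicity.

Assume Eq. (9). Then Eq. (4) gives $U[\sum_ja_j-\Xi_m-(\nu_0-\nu)]\to0$ in probability. Fix $R>J$. By Eqs. (16) and (17), $U$ times the difference between $\sum_{j\le J}a_j$ and the first $J$ terms of $\Xi_R$ is $O(J\kappa^{-R/2})+o(1)$ in probability. Let $N\to\infty$, then $R\to\infty$, then $J\to\infty$. Lemma 2 gives $U\sum_{J<j<l}a_j\to0$ in probability.

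Since $a_j\ge2(\mu_j-\bar\phi)\cdot\bar\phi-\sqrt{c_j}$, the positive part of $A_J$ tends to zero. The $L^2$ bound then gives $\limsup_J\limsup_N\mathbb EA_J\le0$.

We now compute $\mathbb EA_J$ directly. By McKay's enumeration formula [13], for bounded degrees the simple graph contains a given path $i,v_1,\dots,v_l$ with probability

$$(1+O(l/N))\,\frac{d\,w_{v_1}\cdots w_{v_{l-1}}k_{v_l}}{2^lM(M-1)\cdots(M-l+1)}.$$

Give the sequences of distinct labels a law proportional to the numerator. Since $l^2=O(N)$, this law has bounded density with respect to independent labels, and $\mathbb EU\asymp1$.

Write $x_v=(\phi_v-\bar\phi)\cdot\bar\phi$. The sum $\sum_{J<j<l}x_{v_j}$ has mean modulus $O(\sqrt l)$, so the error $O(l/N)$ contributes $o(1)$. Given the set $L$ consisting of $i$ and the other labels, $x_{v_j}$ has mean

$$-\sum_{v\in L}w_vx_v\Big/\sum_{v\notin L}w_v .$$

By the law of large numbers, this averages to $(1+o(1))\,lD/(N[\mathbb EK(K-1)]^2)$. Summing over $j$ bounds $\liminf_N\mathbb EA_J$ below by a positive constant independent of $J$. This is a contradiction. ∎

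## IV. Applications to networks with infinite degree variance

Many empirical networks are modeled with a degree exponent between two and three. In this section we let $N\to\infty$ first, so that by Lemma 1 we may work on $\mathcal T$. Suppose that $\mathbb P(K>x)\sim\mathrm{const}\cdot x^{1-\gamma}$ with $2<\gamma<3$, and put $\alpha=\gamma-2$.

In such trees two random individuals have a recent common ancestor, as Athreya showed [14]. Poisson–Dirichlet genealogies for heavy-tailed offspring are also known [15], as is their connection with the Bolthausen–Sznitman coalescent [16]. Here we work out the consequences for the symmetry coefficient.

Let $(b_1(u))_u$ have the Poisson–Dirichlet law $\mathrm{PD}(\alpha,0)$. Obtain $b_{t+1}$ from $b_t$ by throwing the masses independently into boxes, whose probabilities form a fresh $\mathrm{PD}(\alpha,0)$ vector, and adding the masses in each box.

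**Theorem 2.** *(a) There is $\theta<1$ such that $\mathbb E[1-c_{l-t};\,p\ge1]\le\theta^t$ for all $0\le t<l$. Hence any change of the traits within distance $l-t$ of the root changes $s'_l$ by at most $2\theta^t/(1-\theta)$ in mean.*

*(b) Suppose that the law of $X$ given $K=k$ converges in total variation to a law $\pi$ as $k\to\infty$. Condition on survival and on any fixed number of initial generations. As $l\to\infty$, $s'_l$ converges in law to*

$$s_\infty=\frac{\nu_0+\sum_{t\ge1}\sum_{u\ne u'}b_t(u)b_t(u')F(X_{t,u},X_{t,u'})}{1+\sum_{t\ge1}\big(1-\sum_ub_t(u)^2\big)}, \tag{18}$$

*where the $X_{t,u}$ are independent with law $\pi$. This law does not depend on the initial generations. It is not a point mass if $\nu_0<1$.*

Part (b) covers traits independent of degree, and any division of the degrees into finitely many intervals.

*Proof.* (a) Let $g$ be the offspring generating function and $g_t$ its $t$th iterate. Put $\psi(x)=(1-x)g'(x)/(1-g(x))$. Strict convexity gives $\psi<1$ on $[0,1)$. The Tauberian and monotone density theorems give $\psi(x)\to\alpha$ as $x\to1$. So $\theta=\sup\psi<1$.

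Put $x(z)=g_t(e^{-z})$. By the chain rule,

$$\frac{z|x'(z)|}{1-x(z)}=\frac z{e^z-1}\prod_{r=0}^{t-1}\psi(g_r(e^{-z}))\le\theta^t.$$

Let $G$ be the generating function of $Z_{l-t}$. Using $p^{-2}=\int_0^\infty ze^{-zp}\,dz$, we obtain

$$\mathbb E[1-c_{l-t};\,p\ge1]=\int_0^\infty z\,G''(x(z))\,x'(z)^2\,dz\le\theta^t\int_0^1(1-x)G''(x)\,dx\le\theta^t .$$

The last integral equals $\mathbb P(Z_{l-t}\ge2)$. The traits at level $j$ affect the numerator of Eq. (2) by at most $1-c_j$. The denominator is at least $1/2$ when $p\ge2$. This proves (a).

(b) Fix $T$. Sample finitely many uniform individuals from generation $l$ and trace them back $T$ generations. On survival, the sizes of all these generations diverge.

The ranked, normalized offspring numbers of a large generation converge to $\mathrm{PD}(\alpha,0)$ [17]. Their conditional law given the past depends only on the size of that generation, so the limits for different generations are independent. By exchangeability, the distinct ancestors in a generation form a uniform sample of it, independently of the earlier generations. The ancestral partitions therefore converge to those generated by $b_1,\dots,b_T$.

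Each ancestor has a non-vanishing share of the next generation, so its degree diverges and its trait has limiting law $\pi$. The sampled individuals themselves are asymptotically distinct and have independent traits with the degree-weighted law.

Every joint moment of the bounded variables $1-c_{l-t}$ and $|\mu_{l-t}|^2-c_{l-t}$, for $t\le T$, is the expectation of a bounded function of such a sample. These variables thus converge jointly to the terms of Eq. (18). Part (a) lets us send $T\to\infty$. Conditioning on initial generations changes only the sizes of the later ones, which still diverge.

It remains to show that $s_\infty$ is not constant. Let $\Lambda$ be the denominator in Eq. (18). Two masses fall in different boxes with probability $\alpha$, so

$$\mathbb E[\Lambda\mid b_1]=1+\Big(1-\sum_ub_1(u)^2\Big)\Big/(1-\alpha).$$

Since $\sum_ub_1(u)^2$ is not constant, neither is $\Lambda$. Suppose that $s_\infty=c$ almost surely, and let $\nu_\pi$ be the mean of $F$ under $\pi\otimes\pi$. Averaging over the traits gives $\nu_0-c+(\nu_\pi-c)(\Lambda-1)=0$. Hence $\nu_\pi=c=\nu_0$.

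Given the masses, the levels in the numerator are independent and have a constant sum, so each is constant. With positive probability, however, any prescribed finite number of the largest masses at level one share a trait. This forces $\nu_\pi=1$, and so $\nu_0=1$. ∎

With long paths, then, Holme's coefficient cannot see even a perfectly symmetric neighborhood of fixed depth. The measure $\Theta_m$ avoids this, because its weights do not depend on what lies further out.

Let $\xi$ be the offspring number and $\zeta_r=\mathbb E[\xi^{-r};\,\xi\ge1]$. Let $\tau$ be the mean of $[(\phi_u-\tilde\phi)\cdot(\phi_{u'}-\tilde\phi)]^2$ for two independent individuals.

**Theorem 3.** *(a) Assume only the conditions of Sec. II, and that $\xi$ is not identically one. On $\mathcal T$, $\Theta_m$ is a martingale of mean zero. It converges in $L^2$ to a limit $\Theta$ with*

$$\operatorname{Var}\Theta=\frac{2\tau}{d^3(1-\zeta_1^2)}\Big[d-1+\frac{\zeta_2-\zeta_3}{1-\zeta_3}\Big]. \tag{19}$$

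*For each $m$, the null mean and variance of $\Theta_m(i)$ converge to those on $\mathcal T$.*

*(b) Consider instead a correlated tree, in which the types (degree and trait) of siblings are independent and identically distributed given the type of their parent. Then $\mathbb E\Theta_m\ge0$, whether the correlations are assortative or disassortative. For $m\ge1$ the inequality is strict if $d\ge2$ and the mean vector of a child of the root differs from $\tilde\phi$.*

*Proof.* (a) The weights $\beta(u)$ at level $j$ are determined by the earlier generations. Given these, the vectors $\phi_u-\tilde\phi$ are independent and centered. The $j$th term of Eq. (6) is therefore a martingale difference. Its variance is $2\tau V_j$, where $V_j=\mathbb E\sum_{u\ne u'}\beta(u)^2\beta(u')^2$.

Split the pairs according to the generation of their last common ancestor. A shared step contributes $\zeta_3$, the branching step contributes $\zeta_2-\zeta_3$, and each separate step contributes $\zeta_1$. Treating the root separately,

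$$V_j=d^{-3}\Big[(d-1)\zeta_1^{2(j-1)}+(\zeta_2-\zeta_3)\sum_{t=1}^{j-1}\zeta_3^{t-1}\zeta_1^{2(j-t-1)}\Big].$$

As $\zeta_3\le\zeta_1<1$, summing over $j$ gives Eq. (19). Since $|\Theta_m|\le4m$, Lemma 1 gives the convergence of moments.

(b) Condition on the line of descent to the last common ancestor $z$, which has $r\ge2$ children. Their subtrees are independent and identically distributed. The pairs that part at $z$ and end at level $j$ thus contribute $\beta(z)^2(1-1/r)|g|^2$ in mean. Here $g$ is the expected sum of $\phi_u-\tilde\phi$ at level $j$ in one subtree, weighted by the walk probabilities within it. Every contribution is nonnegative. Taking $z$ to be the root and $j=1$ gives the strict case. ∎

The mechanism in part (b) is that of monophily [18]: vertices with a common neighbor can be alike even when neighbors are not.

## V. Discussion and conclusions

We have extended Holme's measure from paths of length two to paths of polynomial length, and replaced its simulated reference value by a formula. Under the hypotheses of Theorem 1 the neutral value is $\nu$, and the limiting null distribution of $l[s'_l-\nu]$ is that of $\Xi+\nu_0-\nu$. When the traits are the degrees and $F$ tests equality,

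$$\nu=\frac{\sum_kk^2(k-1)^2p_k^2}{\langle k(k-1)\rangle^2},$$

where $p_k$ is the fraction of vertices of degree $k$. This differs from the approximation $\sum_kk^2p_k^3/\langle k\rangle^2$ of Ref. [2]. For Poisson degrees of mean four, the two expressions are about $0.143$ and $0.022$. Their difference is close to the residual bias $0.124$ reported there, although that value refers to $l=3$ and the agreement is only indicative.

The results have limits. Theorem 1 gives the null law to order $1/l$, but the null mean only to leading order. The approximation (9) is proved in the null model, although $\Xi_m$ and $\Theta_m$ can be computed exactly on any network. Theorem 2 takes $N\to\infty$ before $l\to\infty$, and only its part (a) covers infinitely many logarithmic degree classes. Theorems 1 and 2 leave out the boundary exponent $\gamma=3$.

Ref. [2] asks why real networks are so often weakly positively symmetric. For the measure $\Theta_m$, Theorem 3(b) supplies a mechanism: in a correlated tree, correlations of either sign can only raise its mean. Whether the same holds for the original coefficient remains open.
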